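\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dl}{\Delta}
\newcommand{\PP}{{\bf P}}
\newcommand{\BB}{{\bf B}}
\newcommand{\gF}{{\mathcal F}}
\newcommand{\gS}{{\mathcal S}}
\newcommand{\gM}{{\mathcal M}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\gP}{{\mathcal P}}
\newcommand{\gT}{{\mathcal T}}
\newcommand{\gY}{{\mathcal Y}}
\newcommand{\go}{{\mathcal O}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\sus}{\subseteq}
\newcommand{\mac}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
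\DeclareMathOperator{\lk}{lk}

\begin{document}
\title[Cones and linear spans]
{Cohen-Macaulay simplicial complexes, cones, and the linear span of the associated sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The BGG correspondence attaches a coherent sheaf to the Alexander dual of a Cohen-Macaulay simplicial complex. By a theorem of Fl{\o}ystad and Vatne, the sheaf lies in a hyperplane precisely when the complex is a cone.

For every $h$-vector we find all dimensions in which there is a Cohen-Macaulay complex which is not a cone, and thereby all possible codimensions of the sheaf in its linear span. This solves a problem they posed.

We also find all $n$ for which some non-degenerate coherent sheaf on $\PP^{n-1}$ projects to $\Omega^c_{\PP^{s-1}}$. The sharp bound comes from the Kruskal-Katona theorem, and is in general much larger than the one they conjectured.
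\end{abstract}

\maketitle

\section*{Introduction}

Let $\dl$ be a simplicial complex on $[n]=\{1,\dots,n\}$, with Alexander dual $\dl^*$. The main theorem of Fl{\o}ystad and Vatne \cite[Thm.~2.1]{FV} says that the Bernstein-Gel'fand-Gel'fand (BGG) correspondence turns $\dl^*$ into a single coherent sheaf $\gS(\dl^*)$ on $\PP^{n-1}$ precisely when $\dl$ is Cohen-Macaulay (CM), and that this sheaf lies in a hyperplane precisely when $\dl$ is a cone. They deduce that a CM complex with a given $h$-vector is a cone once its dimension is large enough, and ask for the exact threshold \cite[Problem~4.2]{FV}.

We determine this threshold for every $h$-vector and over every field. If $h=(h_0,\dots,h_r)$ with $h_r\neq 0$, then the codimension of $\gS(\dl^*)$ in its linear span is at most
\[ e(h)=(h_1-m_1)+\dots+(h_r-m_r), \]
where the $m_i$ are obtained from $h$ by a short recursion involving Macaulay's function. Every value from $0$ to $e(h)$ occurs.

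In \cite{FV} the threshold is found for two families, the bi-CM complexes of types $(n,1,s)$ and $(n,s-2,s)$. For a general type $(n,c,s)$, Conjecture~1 there predicts that a complex which is not a cone has $n-s\le c(s-c-1)$. Conjecture~2 predicts the same inequality for every non-degenerate sheaf on $\PP^{n-1}$ which projects to $\Omega^c_{\PP^{s-1}}$. The correspondence was developed further by Fl{\o}ystad \cite{Fl}, who computed the supports of the cohomology sheaves of an arbitrary complex, and by Yanagawa \cite{Ya} for squarefree modules. We know of no earlier sharp bound for general $h$.

Section 1 collects the numerical facts we need and defines $e(h)$. In Section 2 we state the main theorem and prove the upper bound. The idea is that a complex of large dimension which is not a cone forces the powers of the maximal ideal of its Artinian reduction to split into many direct summands. Macaulay's theorem applies to each summand, and this limits their number.

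In Section 3 we construct shellable complexes in the whole range. We start from the passage from monomials to facets used by Bj\"orner, Frankl and Stanley \cite{BFS}, and add new vertices in a way modelled on Wegener's monotone address function \cite{We}. One special case of the main theorem shows that Conjecture 1 fails for $2\le c\le s-3$.

In Section 4 we turn to the sheaves of Conjecture 2, which need not come from simplicial complexes. The largest possible value of $n-s$ turns out to be the maximum of $|\gP||\gT|$, where $\gP$ is a family of $(c+1)$-subsets of $[s]$ and $\gT$ is a family of $c$-subsets lying in no member of $\gP$. This is an analogue for $\Omega^c$ of Schur's theorem on commuting matrices \cite{Sc}. Two known ideas enter the proof: the use of Borel's fixed point theorem on extremal spaces of matrices, as in \cite{DKK}, and the evaluation of a commutative algebra on generators of a faithful module, as in \cite{Gu}.

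\section{Face numbers and Macaulay's theorem}

We work over a field $k$. Our reference for Stanley-Reisner rings is \cite{BH}. A complex is a \emph{cone} if some vertex, called a cone point, lies in all its facets.

\subsection*{Numerical invariants}
Let $\dl$ be CM of dimension $d-1$. We omit trailing zeros from its $h$-vector and write it $h=(h_0,\dots,h_r)$, so $h_r\ne0$ and $r\le d$. Only simplices have $r=0$, and we assume $r\ge1$. The $f$-polynomial $f_\dl(t)=\sum_{\sigma\in\dl}t^{|\sigma|}$ factors as
\begin{equation}\label{fh}
f_\dl(t)=(1+t)^{d-r}f(t),\qquad f(t)=\sum_{i=0}^r h_it^i(1+t)^{r-i}.
\end{equation}
Here $f$ has degree $r$ and $f(-1)\neq0$, and $f$ and $h$ determine each other. Thus \cite[Problem 4.2]{FV} asks for the largest value of $d-r$ when $h$ is given and $\dl$ is not a cone.

By \cite[Prop.~2.5]{FV} the codimension of the support of $\gS(\dl^*)$ in $\PP^{n-1}$ is the multiplicity of $-1$ as a root of $f_{\dl^*}(t)=(1+t)^n-t^nf_\dl(1/t)$. So this codimension is $d-r$.

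\subsection*{Macaulay's theorem}
For positive integers $a$ and $i$ write $a=\binom{a_i}{i}+\dots+\binom{a_j}{j}$ with $a_i>\dots>a_j\ge j\ge1$, and put
\[ a\mac i=\binom{a_i+1}{i+1}+\dots+\binom{a_j+1}{j+1},\qquad 0\mac i=0. \]
Order the monomials of each degree in $z_1,z_2,\dots$ by letting $w<w'$ if the last variable in which they differ has smaller exponent in $w$. The first monomial of degree $i$ is $z_1^i$. For $i\geq 1$ the following hold, see \cite[Sec.~4.2]{BH}.
\begin{itemize}
\item[(M1)] A standard graded algebra $A$ has $\dim A_{i+1}\le(\dim A_i)\mac i$.
\item[(M2)] A monomial of degree $i+1$ is among the first $a\mac i$ if and only if all its divisors of degree $i$ are among the first $a$.
\end{itemize}
We call $h=(1,h_1,\dots,h_r)$ an \emph{$M$-sequence} if its entries are positive integers and $h_{i+1}\le h_i\mac i$ for $1\le i<r$. By (M1) the $h$-vector of a CM complex is an $M$-sequence.

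\begin{lemma}\label{super}
For positive integers $a,b,i$ we have $a\mac i+b\mac i-1\le(a+b-1)\mac i$. Moreover $a\mac i-a$ is a non-decreasing function of $a$.
\end{lemma}

\begin{proof}
Take the first $a$ monomials of degree $i$ in $z_1,z_2,z_3,\dots$ and the first $b$ in variables $z_1,z_2',z_3',\dots$. The two sets share only $z_1^i$. Divide the polynomial ring in the variables that occur by all other monomials of degree $i$. The quotient has dimension $a+b-1$ in degree $i$, and by (M2) at least $a\mac i+b\mac i-1$ in degree $i+1$. Now apply (M1). For the last statement take $b=2$ and use $2\mac i\ge2$.
\end{proof}

\subsection*{Admissible sequences}

\begin{definition}\label{defe}
Let $h=(1,h_1,\dots,h_r)$ be an $M$-sequence. Put $m_r=1$, and for $i=r-1,\dots,1$ let $m_i$ be the least positive integer $m$ with
\[ m\mac i\ge\max\{m_{i+1},\ m+h_{i+1}-h_i\}. \]
We define $e(h)=\sum_{i=1}^r(h_i-m_i)$.
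\end{definition}

For $i\geq 1$, call a sequence of positive integers $(u_i,\dots,u_r)$ \emph{admissible} if
\begin{equation}\label{adm}
u_l\mac l\ge\max\{u_{l+1},\ u_l+h_{l+1}-h_l\}\qquad\text{for } i\le l<r.
\end{equation}
Descending induction shows that an admissible sequence has $u_l\ge m_l$ for all $l$. Since $(h_1,\dots,h_r)$ is admissible, the $m_i$ exist and $m_i\le h_i$.

\begin{lemma}\label{interp}
If $0\le e\le e(h)$, there is an admissible sequence $(u_1,\dots,u_r)$ with all $u_i\le h_i$ and $\sum(h_i-u_i)=e$.
\end{lemma}

\begin{proof}
Consider the sequences $(h_1,\dots,h_{i-1},u,m_{i+1},\dots,m_r)$ with $m_i\le u\le h_i$. They satisfy (\ref{adm}) for $l<i$ because $h$ is an $M$-sequence, for $l=i$ by Lemma \ref{super}, and for $l>i$ by definition. As $i$ and $u$ vary, they give all the values of $e$.
\end{proof}

\section{Cohen-Macaulay complexes which are not cones}

\subsection*{Main theorem}

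\begin{theorem}\label{main}
Let $h=(1,h_1,\dots,h_r)$ be an $M$-sequence with $r\ge1$.
\begin{itemize}
\item[a)] There is a CM complex of dimension $d-1$ with $h$-vector $h$ which is not a cone, if and only if
\[ r\le d\le r+e(h). \]
It may then be chosen shellable.
\item[b)] If $\dl$ is CM with $h$-vector $h$, the support of $\gS(\dl^*)$ has codimension at most $e(h)$ in its linear span. Each of the values $0,1,\dots,e(h)$ occurs.
\end{itemize}
\end{theorem}

So the number $e(f)$ of \cite[Problem 4.2]{FV} equals $e(h)$, with $f$ and $h$ related by (\ref{fh}). Polynomials $f$ which do not arise in this way from an $M$-sequence belong to no CM complex.

Part b) follows from a). Indeed, deleting the cone points of $\dl$ gives a CM complex $\dl'$ with the same $h$-vector, which is not a cone. The BGG complex of $\dl^*$ is that of $\dl'^*$ tensored with the Koszul complex on the deleted variables. Hence $\gS(\dl^*)$ is the sheaf $\gS(\dl'^*)$ on a coordinate subspace. By \cite[Thm.~2.1 c)]{FV} the support spans this subspace, and its codimension there is $\dim\dl'+1-r$.

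We prove the upper bound of a) in this section, and the existence in the next.

\begin{example}
If $h_1\ge\dots\ge h_r$, all $m_i$ are $1$ and the largest $d$ is $h_1+\dots+h_r$. The case $r=1$ is \cite[Prop.~4.8]{FV}. For $h=(1,3,4,5)$ we get $(m_1,m_2,m_3)=(2,3,1)$ and $e(h)=6$.
\end{example}

\subsection*{Interior faces}
We regard a finite family $C$ of finite sets as a graph, joining two sets when one contains the other. Let $\pi_j(C)$ be the number of connected components of the subfamily of sets with at most $j$ elements.

\begin{lemma}\label{conn}
Let $C$ be a non-empty connected family of sets with at most $p$ elements, and let $\tau$ be the intersection of its members. Then
\[ p-|\tau|\le\sum_{j<p}\pi_j(C). \]
\end{lemma}

\begin{proof}
We use induction on $p$. Let $C_1,\dots,C_t$ be the components of the subfamily of sets with at most $p-1$ elements. If $t=0$, then $C$ consists of a single $p$-set and both sides vanish.

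Otherwise every $p$-set in $C$ contains a member of some $C_a$. So $\tau=\tau_1\cap\dots\cap\tau_t$, where $\tau_a$ is the intersection of the members of $C_a$. As $C$ is connected, we may number the components so that for each $a>1$ some $p$-set $\sigma$ contains both a member of $C_a$ and a member of an earlier component. Then $\tau_a$ and $\tau_1\cap\dots\cap\tau_{a-1}$ both lie in $\sigma$. Intersecting the latter set with $\tau_a$ therefore removes at most $p-|\tau_a|$ elements. Hence
\[ p-|\tau|\le\sum_a(p-|\tau_a|)\le t+\sum_a\sum_{j<p-1}\pi_j(C_a)=\sum_{j<p}\pi_j(C), \]
the second inequality by induction.
\end{proof}

\begin{definition}
Let $\dl$ be CM of dimension $d-1$. A face $\sigma$ is \emph{interior} if $\tilde H_{d-|\sigma|-1}(\lk\sigma;k)\ne0$. Let $\kappa_i$ be the number of components of the family of interior faces with at most $d-i$ elements.
\end{definition}

\begin{proposition}\label{dk}
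If $\dl$ is not a cone, then $d\le\sum_{i\ge1}\kappa_i$.
\end{proposition}

\begin{proof}
Facets are interior, and so are faces of codimension one which lie in at least two facets. A CM complex is pure and connected in codimension one, so the family of interior faces is connected. Its intersection is empty since $\dl$ is not a cone. Apply Lemma \ref{conn} with $p=d$.
\end{proof}

\subsection*{Splitting the powers of the maximal ideal}
Extending the field changes none of the above, so assume $k$ is infinite. Let $\Theta$ be a linear system of parameters of $k[\dl]$ and put $A=k[\dl]/(\Theta)$. Then $\dim A_i=h_i$.

\begin{proposition}\label{split}
The ideal $A_{\ge i}$ is a direct sum of $\kappa_i$ non-zero graded ideals. In particular $\kappa_i=0$ for $i>r$.
\end{proposition}

\begin{proof}
Let $\omega$ be the multigraded canonical module of $k[\dl]$. By Hochster's formula \cite[Thm.~5.3.8]{BH} and local duality, $\omega_{\bf a}\neq0$ if and only if ${\bf a}\in{\bf N}^n$ and the support of $\bf a$ is an interior face.

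Let $N=\omega/\omega_{>d-i}$, truncating by total degree. The supports of the multidegrees of $N$ are exactly the interior faces with at most $d-i$ elements. For a component $C$ of this family, let $N_C$ be the sum of the $N_{\bf a}$ with support in $C$. Multiplication by a variable can only enlarge the support, so $N_C$ is a submodule. Thus $N=\bigoplus_CN_C$, and by Nakayama's lemma $N/\Theta N$ is a direct sum of $\kappa_i$ non-zero graded $A$-modules.

Now $\omega/\Theta\omega\cong\Hom_k(A,k)(-d)$, see \cite[Sec.~3.6]{BH}, and its part of degree $d-l$ is dual to $A_l$. Hence $N/\Theta N\cong\Hom_k(A_{\ge i},k)(-d)$. Dualizing gives the statement.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main} a)]
Fix $1\le i\le r$ and write $A_{\ge i}=J^1\oplus\dots\oplus J^{\kappa_i}$ as in Proposition \ref{split}. Put $b^a_l=\dim J^a_l$. Since $A_{\ge i}$ is generated in degree $i$, so is each summand, and $b_i^a\ge1$. In degrees $l\ge i$ the ideal $J^a$ has the same dimensions as the algebra $A/\bigoplus_{a'\ne a}J^{a'}$. By (M1),
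\[ b^a_{l+1}\le(b^a_l)\mac l\qquad\text{for } l\ge i. \]
In particular $b^a_l=0$ implies $b^a_{l+1}=0$.

For $i\le l\le r$ let $I_l=\{a: b^a_l>0\}$ and $u_l=1+\sum_{a\in I_l}(b^a_l-1)$. For $l<r$, repeated use of Lemma \ref{super} gives
\[ u_l\mac l\ \ge\ 1+\sum_{a\in I_l}\bigl((b^a_l)\mac l-1\bigr). \]
The terms of this sum are non-negative and $I_{l+1}\sus I_l$, so $u_l\mac l\ge u_{l+1}$. Subtracting $u_l$ from both sides we also get
\[ u_l\mac l-u_l\ \ge\ \sum_{a\in I_l}(b^a_{l+1}-b^a_l)\ =\ h_{l+1}-h_l. \]
So $(u_i,\dots,u_r)$ is admissible, and $m_i\le u_i=h_i-\kappa_i+1$. If $\dl$ is not a cone, Propositions \ref{dk} and \ref{split} now yield
\[ d\le\sum_{i=1}^r\kappa_i\le\sum_{i=1}^r(h_i-m_i+1)=r+e(h).\qedhere \]
\end{proof}

\section{Shellable complexes in the whole range}

Put $q=h_1$. We describe a complex by listing the complements $G_1,G_2,\dots$ of its facets, which will be $q$-sets. The complex is not a cone if they cover the ground set. Suppose each $G_p$ comes with a set $R_p$, disjoint from it, such that
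\begin{itemize}
\item[(S1)] for each $x\in R_p$ some earlier set $G$ has $G\setminus G_p=\{x\}$, and
\item[(S2)] every earlier set meets $R_p$.
\end{itemize}
Then the faces of the $p$'th facet which lie in no earlier facet are those containing $R_p$. So the list is a shelling, the complex is CM, and entry $i$ of its $h$-vector is the number of $p$ with $|R_p|=i$, see \cite[Sec.~5.1]{BH}.

\subsection*{Monomials and $q$-sets}
To a monomial $w=z_1^{a_1}\cdots z_q^{a_q}$ of degree $i$ we attach the set
\[ G(w)=\{g_1>\dots>g_q\},\qquad g_j=(q-j+1)+a_j+\dots+a_q. \]
This is a bijection onto the $q$-sets of positive integers, and $g_1=q+i$. Put
\[ G'(w)=G(w)\setminus\{q+i\},\qquad R(w)=[q+i-1]\setminus G'(w), \]
so $|R(w)|=i$. Write $\preceq$ for the entrywise order on $q$-sets, listed decreasingly.

Let $(u_1,\dots,u_r)$ be admissible with all $u_i\le h_i$. Let $\gM$ consist of $1$ and the first $u_i$ monomials of degree $i$, for $1\le i\le r$. By (M2) it is closed under taking divisors, and so it involves only $z_1,\dots,z_q$. Put $\gG=\{G(w):w\in\gM\}$.

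\begin{lemma}\label{sets}
\begin{itemize}
\item[a)] The family $\gG$ is closed downwards under $\preceq$.
\item[b)] A $q$-set $G$ of positive integers which misses $R(w)$ has $G\succeq G(w)$.
\item[c)] If all proper divisors of $w$ are in $\gM$ and $x\in R(w)$, then $G'(w)\cup\{x\}$ is in $\gG$ and is $\prec G(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The order is generated by the moves lowering one $g_j$ by one. Such a move replaces $w$ by $w/z_1$ if $j=1$, and by the earlier monomial $wz_{j-1}/z_j$ if $j>1$.

b) The set $G(w)$ consists of the $q$ smallest positive integers outside $R(w)$.

c) Let $z_j$ be the first variable dividing $w$. Then $g_1,\dots,g_j$ are consecutive and the largest element of $R(w)$ is $x=g_j-1$. For this $x$ we have $G'(w)\cup\{x\}=G(w/z_j)\in\gG$. The smaller $x$ are covered by a).
\end{proof}

\subsection*{Adding vertices}

\begin{proof}[Proof of the existence in Theorem \ref{main} a)]
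Let $0\le e\le e(h)$ and choose $(u_i)$ by Lemma \ref{interp}. Put $\epsilon_i=h_i-u_i$ and $\epsilon_0=0$. Call a monomial in $z_1,\dots,z_q$ a \emph{border monomial} if it is not in $\gM$ but all its proper divisors are. There are $\epsilon_1$ of these in degree $1$. In degree $i$, where $2\le i\le r$, their number is
\[ u_{i-1}\mac{i-1}-u_i\ \ge\ \epsilon_i-\epsilon_{i-1} \]
by (M2) and (\ref{adm}).

Cut each of the sets $\{i:\epsilon_i\ge a\}$, for $a=1,2,\dots$, into maximal intervals. Then $i$ lies in $\epsilon_i$ of the intervals, and $\max\{\epsilon_i-\epsilon_{i-1},0\}$ of them start at $i$. We may therefore label the intervals by distinct border monomials, so that an interval starting at $i$ has a label of degree $i$. If the interval with label $w$ has $l$ elements, introduce new vertices $y_{w,1},\dots,y_{w,l}$. The ground set consists of $[q+r]$ and these $e$ new vertices.

Our list begins with the sets $G(w)$, $w\in\gM$, in an order refining $\preceq$, and to $G(w)$ we attach $R(w)$. For these, (S1) and (S2) hold by Lemma \ref{sets} c) and b). We then go through the labels $w$ in order of weakly increasing degree. For each $w$ we list, for $j=1,\dots,l$, the set
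\[ G'(w)\cup\{y_{w,j}\},\quad\text{with attached set}\quad R(w)\cup\{y_{w,1},\dots,y_{w,j-1}\}. \]
Condition (S1) holds for $x\in R(w)$ by Lemma \ref{sets} c), and is clear for the new vertices.

For (S2) there are three kinds of earlier sets. Those with the same label contain one of $y_{w,1},\dots,y_{w,j-1}$. Those in $\gG$ meet $R(w)$ by Lemma \ref{sets} a) and b), since $G(w)\notin\gG$. Finally let $w'\ne w$ be an earlier label, and suppose $G'(w')$ misses $R(w)$. As $G'(w')\sus[q+\deg w-1]$, we get $G'(w')=G'(w)$. Since $w'\neq w$, this forces $\deg w'<\deg w$. Then $x=q+\deg w'$ is in $R(w)$, and $G(w')=G'(w)\cup\{x\}$ is in $\gG$ by Lemma \ref{sets} c). This contradicts $w'\notin\gM$.

So we have a shellable complex whose facets have $r+e$ elements. The sizes of the attached sets belonging to a label run through its interval, so the $h$-vector has entries $u_i+\epsilon_i=h_i$. The sets $G(z_1^i)=[q-1]\cup\{q+i\}$, $0\le i\le r$, cover $[q+r]$, and each new vertex is covered too. Hence the complex is not a cone.
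\end{proof}

\subsection*{The bi-CM case}
Recall that $\dl$ is \emph{bi-CM} if $\dl$ and $\dl^*$ are both CM. Let $1\le c\le s-2$ and $q=s-c$. By \cite[Prop.~3.1]{FV}, a bi-CM complex of type $(n,c,s)$ has $r=c$, $d-r=n-s$ and $h_i=\binom{q+i-1}{i}$ for $i\leq c$. Conversely, a CM complex with this $h$-vector has Artinian reduction $k[z_1,\dots,z_q]/(z_1,\dots,z_q)^{c+1}$. Its ideal, taken on its vertex set, then has a linear resolution, so the complex is bi-CM by \cite{ER}.

\begin{corollary}\label{bicm}
There is a bi-CM complex of type $(n,c,s)$ which is not a cone if and only if $0\le n-s\le\binom{s-1}{c}-1$.
\end{corollary}

\begin{proof}
For $1\le i<c$ the first $h_i-1$ monomials of degree $i$ are all those in $z_1,\dots,z_q$ except $z_q^i$. So $(h_i-1)\mac i=h_{i+1}-q$ by (M2). Since $q\ge2$, Lemma \ref{super} gives $m\mac i-m<h_{i+1}-h_i$ for all positive $m<h_i$. Thus $m_i=h_i$ for $i<c$, and $e(h)=h_c-1$.
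\end{proof}

As $\binom{s-1}{c}=\sum_j\binom cj\binom{s-c-1}{j}$, this bound exceeds $c(s-c-1)$ exactly when $2\le c\le s-3$.

\begin{example}
For $h=(1,3,6)$ and $e=5$ the list consists, after renaming, of the $3$-subsets of $[4]$ and the six sets $\{i,j,y_{ij}\}$ with $1\le i<j\le4$. These are the minimal true sets of the address function of \cite{We}. The complex is bi-CM of type $(10,2,5)$, while Conjecture 1 allows only nine vertices.
\end{example}

\section{How far can $\Omega^c$ be lifted?}

Let $U\sus W$ be vector spaces of dimensions $s$ and $n$, the spaces of linear forms on $\PP(U)$ and $\PP(W)$. A coherent sheaf $\gF$ on $\PP(W)$ \emph{projects to} $\Omega^c=\Omega^c_{\PP(U)}$ if its support misses the center of the projection $\pi$ to $\PP(U)$ and $\pi_*\gF\cong\Omega^c$. It is \emph{non-degenerate} if no non-zero linear form annihilates it, that is, if it is not a sheaf on a hyperplane. This is the notion used in the proofs of \cite[Thm.~2.1 c), Prop.~4.1]{FV}. The stronger condition that the support spans $\PP(W)$ as a set is treated in Proposition \ref{reduced}. We assume $1\le c\le s-2$, since otherwise $\Omega^c$ is a line bundle.

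\begin{definition}
Let $K(s,c)$ be the maximum of $|\gP||\gT|$, where $\gP$ is a family of $(c+1)$-subsets of $[s]$, $\gT$ is a family of $c$-subsets of $[s]$, and no member of $\gT$ lies in a member of $\gP$.
\end{definition}

By the Kruskal-Katona theorem,
\[ K(s,c)=\max_{1\le p\le\binom s{c+1}}\ p\left(\binom sc-\partial p\right), \]
where $\partial p=\sum\binom{a_j}{j-1}$ for the binomial expansion $p=\binom{a_{c+1}}{c+1}+\binom{a_c}{c}+\cdots$ of Section 1.

\begin{theorem}\label{sheaf}
There is a non-degenerate coherent sheaf on $\PP^{n-1}$ which projects to $\Omega^c_{\PP^{s-1}}$ if and only if
\[ s\le n\le s+K(s,c). \]
\end{theorem}

\begin{remark}
Letting $\gP$ consist of the sets without $s$, and $\gT$ of the sets with $s$, we get $K(s,c)\ge\binom{s-1}{c-1}\binom{s-1}{c+1}$. This exceeds $c(s-c-1)$ whenever $s\ge4$. The members of $\gT$ meet the complements of the members of $\gP$, so the product theorem for cross-intersecting families \cite{MT} shows that equality holds when $2c\le s\le2c+2$. For $c=1$ we have $K(s,1)=\max_j(s-j)\binom j2$. This is cubic in $s$, whereas simplicial complexes reach only $n-s=s-2$.
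\end{remark}

\subsection*{Commuting endomorphisms}
For $0\neq v\in U^*$ let $\iota_v$ be contraction with $v$. The fiber of $\Omega^c(c)\sus\wedge^cU\otimes\go$ at $v$ is the kernel $Z_v$ of $\iota_v$ on $\wedge^cU$. By \cite{Be}, for $0\le i,j\le s-1$ we have $\Hom(\Omega^i(i),\Omega^j(j))=\wedge^{i-j}U^*$, and the higher Ext groups vanish. Applying $\Hom(\Omega^c(c),-)$ to
\[ 0\to\Omega^{c+1}(c+1)\to\wedge^{c+1}U\otimes\go\to\Omega^c(c+1)\to0 \]
therefore identifies $\Hom(\Omega^c,\Omega^c(1))$ with
\[ H=\Hom_k(\wedge^cU,\wedge^{c+1}U). \]
An element $\phi\in H$ acts on $Z_v$ as $\phi_v=\iota_v\phi$. Multiplication by $x\in U$ corresponds to the map $x\wedge-$, and in this way we regard $U$ as a subspace of $H$. Call a subspace of $H$ \emph{commuting} if $\phi_v\psi_v=\psi_v\phi_v$ for all its elements $\phi,\psi$ and all $v$ over the algebraic closure of $k$.

\begin{lemma}\label{dict}
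A sheaf as in Theorem \ref{sheaf} exists if and only if $H$ has a commuting subspace of dimension $n$ containing $U$.
\end{lemma}

\begin{proof}
Given $\gF$, push forward the maps $\gF\to\gF(1)$ defined by the linear forms. This gives a linear map $W\to H$ which is the identity on $U$ and has commuting image. It is injective, since $\gF$ is non-degenerate and $\pi$ is an affine morphism outside its center.

Conversely, a commuting $W\supseteq U$ makes $M=\bigoplus_jH^0\Omega^c(j)$ a graded module over the symmetric algebra $S(W)$, finitely generated over $S(U)$. Its sheaf on $\PP(W)$ projects to $\Omega^c$. Multiplication by $\phi\in W$ pushes forward to $\phi$, so this sheaf is non-degenerate.
\end{proof}

Fix a basis $x_1,\dots,x_s$ of $U$, and write $x_A$ for the exterior monomial of $A\sus[s]$. We write $A+i$ and $A-i$ for adding and removing an element.

\begin{proof}[Proof of the existence in Theorem \ref{sheaf}]
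Let $\gP$ and $\gT$ attain $K(s,c)$. Let $H_0$ be the space of $\phi\in H$ which kill $x_A$ for all $A\notin\gT$ and take values in the span of the $x_B$ with $B\in\gP$. It has dimension $K(s,c)$. For $\phi,\psi\in H_0$ we have $\phi\iota_v\psi=0$, so $\phi_v\psi_v=0$. In particular $H_0\cap U=0$. Every subspace between $U$ and $U\oplus H_0$ is then commuting, and Lemma \ref{dict} applies.
\end{proof}

\subsection*{Reduction to a Borel-fixed space}
For the upper bound we may assume $k$ algebraically closed. The commuting $n$-dimensional subspaces containing $U$ form a closed subset of a Grassmannian, stable under conjugation by $GL(U)$. Suppose it is not empty. By Borel's fixed point theorem it contains a space $W$ stable under the group $\BB$ of all $g$ with $gx_j\in\langle x_1,\dots,x_j\rangle$ for every $j$. We fix such a $W$.

Let $v_1\in U^*$ be the first vector of the dual basis, and put
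\[ L=Z_{v_1}=\wedge^c\langle x_2,\dots,x_s\rangle. \]
Let $\Lambda\sus\End(L)$ be the commutative algebra generated by the $\phi_{v_1}$ with $\phi\in W$. It is normalized by the subgroup $\BB'\sus\BB$ which fixes $x_1$ and preserves $\langle x_2,\dots,x_s\rangle$. The monomials of $L$ have distinct weights under the diagonal torus of $\BB'$, so a subspace of $L$ stable under this torus is spanned by monomials.

For $j>1$ let $g_j\in\BB$ send $x_j$ to $x_j-x_1$ and fix the other basis vectors, and let $g_1$ be the identity. For $j>1$, both $g_j$ and $g_j^{-1}$ send $x_A$ to $x_A\pm x_{A-j+1}$ if $j\in A$ and $1\notin A$, and fix $x_A$ otherwise. For $\phi\in W$ put
\[ \phi^{(j)}=(g_j^{-1}\phi g_j)_{v_1}\in\Lambda. \]

\begin{lemma}\label{local}
The algebra $\Lambda$ is local. Let $\nn$ be its maximal ideal, and let $\gY$ be the family of $c$-sets $Y\sus\{2,\dots,s\}$ with $x_Y\notin\nn L$. Then each monomial of $L$ lies in $\Lambda x_Y$ for some $Y\in\gY$.
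\end{lemma}

\begin{proof}
The connected group $\BB'$ fixes each of the finitely many idempotents of $\Lambda$. A non-trivial idempotent would split $L$ into two non-zero $\BB'$-stable subspaces, each containing a stable line. But the only stable line is spanned by $x_2\wedge\dots\wedge x_{c+1}$. So $\Lambda$ is local.

The subspace $\nn L$ is $\BB'$-stable, hence spanned by monomials, and Nakayama's lemma gives $L=\sum_{Y\in\gY}\Lambda x_Y$. Each $\Lambda x_Y$ is stable under the torus, so it is also spanned by monomials. The last statement follows.
\end{proof}

The space $W$ is spanned by weight vectors for the diagonal torus of $\BB$. A non-zero weight vector $\phi\in H$ determines disjoint sets $\lambda^+,\lambda^-\sus[s]$ with $|\lambda^+|=|\lambda^-|+1$, as follows. We have $\phi(x_A)=0$ unless $A$ contains $\lambda^-$ and misses $\lambda^+$, and in that case $\phi(x_A)$ is a multiple of the monomial of $(A\setminus\lambda^-)\cup\lambda^+$.

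Let $W_0$ be the set of $\phi\in W$ for which every $\phi_v$ is nilpotent. It is a subspace since $W$ is commuting. It is $\BB$-stable and meets $U$ in zero. For $\phi\in W_0$ all $\phi^{(j)}$ lie in $\nn$.

\begin{lemma}\label{nil}
We have $W=U\oplus W_0$, and each non-zero weight vector of $W_0$ has $|\lambda^+|\ge2$.
\end{lemma}

\begin{proof}
Let $\phi\in W$ be a non-zero weight vector. If $\lambda^-\ne\emptyset$, the monomials in the image of $\phi$ miss $\lambda^-$. So $\phi\iota_v\phi=0$ and $\phi\in W_0$.

It remains to show that $\phi\in U$ when $\lambda^-=\emptyset$ and $\lambda^+=\{j\}$. Write $\phi(x_A)=\gamma_A\,x_j\wedge x_A$ for $j\notin A$. One computes that
\[ \phi^{(j)}(x_A)=\gamma_Ax_A\qquad\text{if }1,j\notin A, \]
and, when $j>1$, that
\[ \phi^{(j)}(x_j\wedge x_D)=\gamma_{D+1}\,x_j\wedge x_D\qquad\text{if }1,j\notin D. \]
Thus every $\gamma_A$ is an eigenvalue of $\phi^{(j)}$. An element of the local algebra $\Lambda$ has only one eigenvalue. So the $\gamma_A$ are equal, and $\phi$ is a multiple of $x_j\wedge-$.
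\end{proof}

\subsection*{The upper bound}

\begin{lemma}\label{kill}
If $\phi\in W_0$ kills $x_Y$ for all $Y\in\gY$, then $\phi$ kills $L$.
\end{lemma}

\begin{proof}
The $\phi$ satisfying the hypothesis form a torus-stable subspace, so we may take $\phi$ to be a weight vector. Suppose $\phi(x_A)\ne0$ where $1\notin A$. Choose $Y\in\gY$ with $x_A\in\Lambda x_Y$. As $\Lambda$ is commutative, any element of $\Lambda$ which kills $x_Y$ also kills $x_A$. This applies to $\phi^{(1)}$, so $1\notin\lambda^+$.

Now let $j\in\lambda^+$. Then $j\notin A$, and $\phi(g_jx_A)=\phi(x_A)$ is a non-zero multiple of a monomial $x_B$ with $j\in B$ and $1\notin B$. So $\phi^{(j)}(x_A)$ is a non-zero multiple of $x_{B-j}$. It follows that $\phi^{(j)}(x_Y)\ne0$, and hence $\phi(g_jx_Y)\ne0$. Since $\phi(x_Y)=0$, we must have $j\in Y$ and $\phi(x_{Y-j+1})\ne0$. Therefore $Y\cap\lambda^+=\{j\}$. This holds for every $j\in\lambda^+$ with the same $Y$, contradicting $|\lambda^+|\ge2$.
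\end{proof}

Let $P\sus\wedge^{c+1}U$ be the sum of the images of all $\phi\in W_0$. It is $\BB$-stable, so it is spanned by the $x_B$ with $B$ in a family $\gP$. For the same reason $\gP$ is \emph{shifted}: if $B\in\gP$, $i\in B$, $j\notin B$ and $j<i$, then $B-i+j\in\gP$. Let $\gT$ be the family of all $c$-sets which lie in no member of $\gP$.

\begin{lemma}\label{YT}
Let $Y\in\gY$. Then $Y\in\gT$. Moreover, if $j\in Y$ and $Y-j+1$ contains $[j-1]$, then $Y-j+1\in\gT$.
\end{lemma}

\begin{proof}
If either set were in a member of $\gP$, shifting would give that $B=Y+1$ is in $\gP$. Then $x_B=\phi(x_A)$ for some $A$ and some weight vector $\phi\in W_0$. If $1\notin A$, then $x_Y=\phi^{(1)}(x_A)$ lies in $\nn L$, a contradiction.

If $1\in A$, pick $i\in\lambda^+$ and put $A'=A-1+i$. Then $\phi(x_{A'})=0$, so $\phi(g_ix_{A'})=\pm x_B$. As $1\in B$, the monomial $x_B$ is fixed by $g_i$. So $x_Y=\pm\phi^{(i)}(x_{A'})$ lies in $\nn L$, again a contradiction.
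\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{sheaf}]
Suppose $\phi\in W_0$ kills $x_A$ for all $A\in\gT$. We show by induction on $j$ that $\phi$ kills every $x_A$ with $j\notin A$. For $j=1$ this follows from Lemmas \ref{YT} and \ref{kill}.

Let $j>1$ and $Y\in\gY$. If $j\in Y$, then $\phi$ kills $x_{Y-j+1}$. Indeed, this holds by Lemma \ref{YT} if $Y-j+1$ contains $[j-1]$, and by induction if it does not. Hence $\phi(g_jx_Y)=0$ for all $Y\in\gY$. Lemma \ref{kill}, applied to $g_j^{-1}\phi g_j\in W_0$, shows that $\phi$ kills $g_jL$. Every $x_A$ with $j\notin A$ lies in $L+g_jL$, which completes the induction.

So $\phi=0$. Restriction therefore embeds $W_0$ in $\Hom_k(\langle x_A:A\in\gT\rangle,P)$, and by Lemma \ref{nil}
\[ n-s=\dim W_0\le|\gP||\gT|\le K(s,c).\qedhere \]
\end{proof}

\subsection*{The support as a set}
If only the underlying set of the support is considered, arbitrary sheaves go no further than those of simplicial complexes.

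\begin{proposition}\label{reduced}
Let $k$ be algebraically closed. There is a coherent sheaf on $\PP^{n-1}$ which projects to $\Omega^c_{\PP^{s-1}}$ and whose support spans $\PP^{n-1}$ as a set, if and only if $0\le n-s\le\binom{s-1}{c}-1$.
\end{proposition}

\begin{proof}
The complexes of Corollary \ref{bicm} give such sheaves. They project to $\Omega^c$ by \cite[Prop.~3.4]{FV}, they are non-degenerate by \cite[Thm.~2.1 c)]{FV}, and their supports are reduced by \cite[Sec.~3]{Fl}.

Conversely, let $X$ be the reduced support of such a sheaf. The projection is finite on $X$ and $\Omega^c$ is locally free of rank $\binom{s-1}{c}$. So $X$ has pure dimension $s-1$ and degree at most $\binom{s-1}{c}$. Suppose the components of $X$ could be divided into two groups meeting in dimension at most $s-3$. Then $\Omega^c$ would have a non-trivial idempotent endomorphism outside a set of codimension at least two. This would extend to $\PP^{s-1}$, contradicting $\End(\Omega^c)=k$.

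We may thus order the components $X_a$ so that each one after the first meets an earlier one in dimension $s-2$. The span of the irreducible variety $X_a$ has dimension at most $s-2+\deg X_a$. Each component after the first therefore raises the dimension of the span by at most $\deg X_a$, and $n-1\le s-2+\deg X$.
\end{proof}

Our examples exceeding the bound of \cite{FV} have reducible or non-reduced support. We have not been able to decide the following.

\begin{problem}
Let $k$ be algebraically closed, and let $\gF$ be a non-degenerate sheaf on $\PP^{n-1}$ which projects to $\Omega^c_{\PP^{s-1}}$ and has reduced and irreducible support. Is $n-s\le c(s-c-1)$?
\end{problem}

\end{document}
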